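\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Seiberg--Witten Flow from Square-Integrable Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study the Seiberg--Witten flow on a closed spin$^c$ manifold of any dimension $n\ge2$, with initial data in $L^2$. A global weak solution always exists. After one time-independent gauge transformation, every weak solution is smooth for $t>0$ and converges in $C^\infty$ to a critical point. The solution is unique if the initial spinor lies in $L^{\min\{n,6\}}$, with no further condition on the connection. Uniqueness for all $L^2$ data holds when $n=2$ and fails, on the flat torus, for every $n\ge3$.

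\section{Introduction}

Solutions of the Seiberg--Witten equations \cite{Wi} minimize an energy, whose variational theory was developed by Jost, Peng and Wang \cite{JPW}. Hong and Schabrun \cite{HS} introduced the gradient flow of this energy. The gradient is taken in the $L^2$ metric, so one would like the flow to be well posed on all of $L^2$. We determine in which dimensions this is true.

Let $M$ be a closed connected Riemannian spin$^c$ manifold of dimension $n\ge2$, with scalar curvature $S$. Let $\varphi$ be a spinor, or a half spinor if $n$ is even. Let $A$ be a unitary connection on the determinant line bundle, and let $\nabla_A$ be the induced connection on spinors. The Seiberg--Witten functional is
\[
\mathcal{SW}(\varphi,A)=\int_M|\nabla_A\varphi|^2+\frac12|F_A|^2+\frac S4|\varphi|^2+\frac18|\varphi|^4 ,
\]
up to a topological constant when $n=4$. Maps $g:M\to U(1)$ act by $g^*(\varphi,A)=(g^{-1}\varphi,A+2g^{-1}dg)$ and preserve it. The Seiberg--Witten flow is
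\begin{equation}\label{flow}
\begin{aligned}
\partial_t\varphi&=-\nabla_A^*\nabla_A\varphi-\tfrac14(S+|\varphi|^2)\varphi,\\
\partial_tA&=-d^*F_A-i\operatorname{Im}\ip{\nabla_A\varphi}{\varphi}.
\end{aligned}
\end{equation}

For smooth data and $n=4$, it is proved in \cite{HS} that there is a unique global smooth solution, and that it converges up to gauge. Schabrun \cite{Sch} extended the existence theorem, again for smooth data, to $n\ge5$. Both proofs exclude singularities by a blow-up analysis.

Rough data have been studied for the scalar analogue of \eqref{flow}, the time-dependent Ginzburg--Landau system, in dimensions two and three. It is well posed in $L^2(\mathbb R^2)$ \cite{RW}. In three dimensions, weak solutions exist for $L^2$ data \cite{FJ}, and uniqueness is known when both fields start in $L^3$ \cite{FGG} or under extra conditions on the solution \cite{FO}. For the self-dual case see \cite{Z} in the plane and \cite{PPS} on closed manifolds. For the Yang--Mills flow, weak solutions are constructed from $W^{1,n/2}$ data \cite{St,CCH}. They are unique when $n=4$ \cite{CH}, while Gastel \cite{Ga} found non-uniqueness in higher dimensions.

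We call $(\varphi,A)\in C([0,\infty);L^2)$ a \emph{weak solution} if $\nabla_A\varphi$, $F_A$ and $|\varphi|^2$ belong to $L^2(M\times(0,T))$ for every $T$, and \eqref{flow} holds in distributions. These conditions make every term in \eqref{flow} a distribution. No energy inequality is assumed.

\begin{theorem}\label{T1}
Let $n\ge2$ and $(\varphi_0,A_0)\in L^2$.
\begin{enumerate}
\item[(i)] There is a weak solution with initial value $(\varphi_0,A_0)$.
\item[(ii)] Every weak solution satisfies $|\varphi|^2\le 2/t+\max_M S_-$, where $S_-=\max\{-S,0\}$. There is a time-independent $g\in H^1(M,U(1))$ such that $g^*(\varphi,A)$ is smooth on $M\times(0,\infty)$.
\item[(iii)] If $\varphi_0\in L^{\min\{n,6\}}$, the weak solution is unique.
\item[(iv)] The data with a unique weak solution form a dense $G_\delta$ subset of $L^2$. Weak solutions whose initial values converge in $L^2$ to such a datum converge to its solution in $C([0,T];L^2)$, for every $T$.
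\end{enumerate}
\end{theorem}

In dimension four, (iii) covers all $L^2$ data of finite energy, and it allows $F_{A_0}$ to be merely a distribution. The space $L^n$ is the scale-invariant one for both fields. Thus the hypothesis on $A_0$ is supercritical for $n\ge3$, and the hypothesis on $\varphi_0$ is supercritical for $n\ge7$.

The long-time behaviour is the same in all dimensions, and no time-dependent gauge is needed to see it.

\begin{theorem}\label{T2}
Let $(\varphi,A)$ be a weak solution, and let $g$ be as in Theorem \ref{T1}(ii). There are a smooth critical point $(\varphi_\infty,A_\infty)$ of $\mathcal{SW}$ and $\gamma\in(\frac12,1)$ such that, for all $k$ and all $t\ge1$,
\[
\|g^*(\varphi(t),A(t))-(\varphi_\infty,A_\infty)\|_{C^k}\le C_k\,t^{-(1-\gamma)/(2\gamma-1)}.
\]
For smooth initial data the solution is smooth up to $t=0$, and one can take $g=1$.
\end{theorem}

The rate need not be exponential. On a flat torus, parallel spinors give solutions with $|\varphi|^2=2/(t+c)$.

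By Theorem \ref{T1}, the flow is well posed on $L^2$ when $n=2$. Our last result shows that this is the only such dimension.

\begin{theorem}\label{T3}
Let $n\ge3$ and $2\le p<11/5$. Let $M=(\mathbb R/2\pi\mathbb Z)^n$, with the trivial spin$^c$ structure and the product connection $A_0$. There is $\varphi_0\in L^p$ such that $(\varphi_0,A_0)$ is the initial value of a continuum of weak solutions, no two of which are gauge equivalent.
\end{theorem}

We do not determine the exact uniqueness threshold between $11/5$ and $\min\{n,6\}$. In particular, uniqueness for all finite-energy data remains open when $n\ge5$.

Existence rests on one pointwise inequality. In the DeTurck gauge, the dissipation of $|\varphi|$ exceeds the current that drives $A$, so a weighted sum of $|\varphi|$ and $|A|$ is a subsolution of a linear heat equation. The exponent $6$ comes from a weighted estimate for the linearized flow, in the spirit of J\"ager and Kaul \cite{JK}. Convergence follows the method of Simon \cite{Si}, as in \cite{Ra,HS}; see \cite{FM} for gradient inequalities for coupled gauge fields.

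The idea of deriving non-uniqueness from an unstable self-similar solution is due to Jia and \v Sver\'ak \cite{JS}. It has been carried out for other parabolic equations, for instance in \cite{GHLL,DS}. Here the unstable solution is a one-dimensional kink, a self-similar version of the sphaleron of the abelian Higgs model. The kink itself does not have $L^2$ data, and we localize it along a Cantor set.

Section 2 contains the a priori estimates. Sections 3 and 4 prove Theorem \ref{T1}, Section 5 proves Theorem \ref{T2}, and Section 6 proves Theorem \ref{T3}. Section 7 treats the perturbed functional.

\section{Preliminary estimates}

Fix a smooth connection $A_*$, put $\nabla=\nabla_{A_*}$, and write
\[
\varphi=\sqrt2\,u,\qquad A=A_*+2i\alpha,\qquad U=(u,\alpha).
\]
From now on $\ip\cdot\cdot$ is the \emph{real} inner product and $\|\cdot\|$ is the $L^2$ norm. We write $\Delta=dd^*+d^*d$ and $\HH=\partial_t+\Delta$. Set
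\[
\nabla_\alpha=\nabla+i\alpha,\quad P=\nabla_\alpha u,\quad J=\ip P{iu},\quad V=S/4,\quad \omega=F_{A_*}/2i .
\]
Then \eqref{flow} becomes
\begin{equation}\label{SW}
\partial_tu=-\nabla_\alpha^*P-\tfrac12|u|^2u-Vu,\qquad
\partial_t\alpha=-d^*(d\alpha+\omega)-J .
\end{equation}
This is $\partial_tU=-G(U)$, where $G$ is the $L^2$ gradient of
\[
\EE(U)=\frac12\int_M|P|^2+|d\alpha+\omega|^2+\ip{Vu}u+\frac14|u|^4 .
\]
In Sections 2--5 we use only that $\omega$ is a smooth real two-form and that $V$ is a smooth Hermitian endomorphism. Let $\Lambda\ge0$ satisfy $V\ge-\Lambda$; for \eqref{flow} we take $\Lambda=\frac14\max S_-$.

A real function $\chi$ acts by $\chi\cdot U=(e^{-i\chi}u,\alpha+d\chi)$. The infinitesimal action and its adjoint are
\[
\rho_U\chi=(-i\chi u,d\chi),\qquad \rho_U^*(\psi,a)=d^*a-\ip\psi{iu}.
\]
Gauge invariance gives $\rho_U^*G(U)=0$. In particular $|d^*J|\le|u||G(U)|$.

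As in \cite{HS}, we use the DeTurck system $\partial_tU=-G(U)-\rho_U(d^*\alpha)$. The terms containing $d^*\alpha$ cancel in its first equation, and it reads
\begin{equation}\label{D}
\begin{aligned}
\partial_tu+\nabla^*\nabla u&=2i\alpha\cdot\nabla u-|\alpha|^2u-\tfrac12|u|^2u-Vu,\\
\HH\alpha&=-J-d^*\omega .
\end{aligned}
\end{equation}
A \emph{regular solution} is a solution of \eqref{D} in $C([0,\infty);L^2)\cap C^\infty(M\times(0,\infty))$. We return to \eqref{SW} by setting
\begin{equation}\label{T}
\TT U(t)=\chi(t)\cdot U(t),\qquad \chi(t)=\int_0^td^*\alpha\,ds .
\end{equation}

\begin{lemma}\label{kato}
Every weak solution of \eqref{SW}, and every regular solution of \eqref{D}, satisfies
\begin{equation}\label{key}
\HH|u|+\sqrt2\,|J|\le\Lambda|u|
\end{equation}
in distributions, and
\begin{equation}\label{univ}
|u|^2\le 1/t+2\Lambda .
\end{equation}
A smooth solution that starts at a time $s>0$ from data satisfying \eqref{univ} continues to satisfy \eqref{univ}.
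\end{lemma}

\begin{proof}
Consider a weak solution. Put $u_\epsilon=(|u|^2+\epsilon^2)^{1/2}$ and $w=u/u_\epsilon$. Since $\nabla u=P-i\alpha u\in L^1$, the chain rule gives
\[
du_\epsilon=\ip Pw,\qquad \nabla_\alpha w=\frac P{u_\epsilon}-\frac{\ip Pu\,u}{u_\epsilon^3}.
\]
Thus $w\in L^\infty\cap L^2_tH^1_x$, while $\partial_tu\in L^2_tH^{-1}_x+L^1_{t,x}$. By convexity,
\[
u_\epsilon(t)-u_\epsilon(t-h)\le\ip{w(t)}{u(t)-u(t-h)}.
\]
Multiply by a nonnegative test function, divide by $h$, and let $h\to0$. This gives
\[
\HH u_\epsilon\le-\ip P{\nabla_\alpha w}-\frac{|u|^4}{2u_\epsilon}+\Lambda|u| .
\]
As $u$ and $iu$ are orthogonal, $\ip P{\nabla_\alpha w}\ge|J|^2/(|u|^2u_\epsilon)$ where $u\ne0$. Letting $\epsilon\to0$, we obtain
\[
\HH|u|+\frac{|J|^2}{|u|^3}+\frac12|u|^3\le\Lambda|u| ,
\]
with the quotient set to zero where $u=0$. The same computation applies to \eqref{D}, because the additional term $i(d^*\alpha)u$ is orthogonal to $w$.

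The arithmetic-geometric mean inequality now gives \eqref{key}. The function $z=(1/t+2\Lambda)^{1/2}$ satisfies $z'+\frac12z^3\ge\Lambda z$. Hence $(|u|-z)^+$ is a subsolution of $\HH-\Lambda$. It tends to zero in $L^2$ at the initial time, so it vanishes.
\end{proof}

Define
\begin{gather*}
Z=|u|+|\alpha|,\qquad \mathcal N(U)=\|U\|^2+3\|Z\|^2,\\
\mathcal D=\|P\|^2+\tfrac12\|u\|_{L^4}^4+\|d\alpha\|^2+\|d^*\alpha\|^2 .
\end{gather*}

\begin{lemma}\label{apriori}
Smooth data give a unique global smooth solution of \eqref{D}. For every regular solution and $0<\tau<T$, the norm $\|U\|_{C^k(M\times[\tau,T])}$ is bounded in terms of $k,\tau,T$ and $\|U(0)\|$. Moreover
\begin{equation}\label{N}
\mathcal N(U(t))+2\int_0^t\mathcal D\,ds\le\mathcal N(U(0))+C_0t\qquad(0\le t\le T),
\end{equation}
where $C_0$ depends only on $T$ and an upper bound for $\|U(0)\|$.
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula and Kato's inequality give $\HH|\alpha|\le|J|+C(|\alpha|+1)$. Since $\sqrt2-1>\frac13$, adding \eqref{key} yields
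\begin{equation}\label{Z}
\HH Z+\tfrac13|J|\le C(Z+1).
\end{equation}
Therefore $Z(t)\le e^{Ct}\bigl(e^{-t\Delta}Z(0)+Ct\bigr)$.

The right side of \eqref{D} is affine in $\nabla u$, with coefficients polynomial in $U$. A bound on $U$ therefore gives interior bounds on all derivatives, by the linear $L^q$ and Schauder estimates. This proves the $C^k$ bounds. It also shows that the local solution with smooth data can be continued for all time.

Pair \eqref{D} with $U$, multiply \eqref{Z} by $3Z$, and integrate over $M$. The term $\int|J||\alpha|$ from the first identity is absorbed by the term $\int|J|Z$ from the second. We obtain $\frac12\mathcal N'+\mathcal D\le C(1+\mathcal N)$, which gives \eqref{N}.
\end{proof}

By \eqref{N}, the integral in \eqref{T} converges in $L^2$. To keep the connection in $L^2$, we need one more derivative.

\begin{lemma}\label{chi}
For a regular solution and $t\le1$,
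\[
\|\chi(t)\|_{H^1}^2\le C\int_0^t(1+\mathcal D)\,ds .
\]
\end{lemma}

\begin{proof}
We have $\frac d{dt}\EE=-\|G\|^2$ and $-C\le\EE\le C(1+\mathcal D)$. Integrating the inequality $\int_s^t\|G\|^2\le\EE(U(s))+C$ in $s$ gives
\[
\int_0^ts\|G\|^2ds\le C\int_0^t(1+\mathcal D)\,ds .
\]
The function $\phi=d^*\alpha$ solves $\HH\phi=f$, where $f=-d^*J$. By \eqref{univ}, $\|sf\|^2\le Cs\|G\|^2$.

Let $\phi_\lambda,f_\lambda$ be the coefficients along an eigenfunction of $\Delta$ with eigenvalue $\lambda>0$. Then $(s\phi_\lambda)'+\lambda s\phi_\lambda=sf_\lambda+\phi_\lambda$, and $s\phi_\lambda\to0$ as $s\to0$. Squaring and integrating gives
$\int_0^t\lambda^2s^2\phi_\lambda^2\le\int_0^t(sf_\lambda+\phi_\lambda)^2$. By the Cauchy--Schwarz inequality,
\[
\lambda\Big(\int_0^t\phi_\lambda\Big)^2\le\frac\pi2\int_0^t(1+\lambda^2s^2)\phi_\lambda^2\le C\int_0^t(\phi_\lambda^2+s^2f_\lambda^2).
\]
Summing over an eigenbasis bounds $\|d\chi(t)\|^2$. Also $\|\chi(t)\|^2\le t\int_0^t\mathcal D$.
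\end{proof}

\section{Global existence}

\begin{lemma}\label{compact}
Let $U^k$ be regular solutions with $U^k(0)\to U_0$ in $L^2$. A subsequence converges to a regular solution $U$ with $U(0)=U_0$, smoothly on compact subsets of $\{t>0\}$. Along this subsequence, $U^k\to U$ and $\TT U^k\to\TT U$ in $C([0,T];L^2)$ for every $T$.
\end{lemma}

\begin{proof}
Lemma \ref{apriori} gives smooth subconvergence for $t>0$. It remains to control small times.

By \eqref{N}, the quantities $P$, $\alpha\cdot P$, $(d^*\alpha)u$, $|u|^3$ and $J$ are bounded in $L^{4/3}((0,1);L^1)$, uniformly in $k$. Hence, for each smooth $\Xi$ and $t\le1$,
\[
\Big|\int_M\ip{U^k(t)-U^k(0)}\Xi\Big|\le C_\Xi\,t^{1/4}.
\]
Let $t_j\to0$ and $k_j\to\infty$. Then $U^{k_j}(t_j)\to U_0$ weakly, and \eqref{N} gives $\limsup\mathcal N(U^{k_j}(t_j))\le\mathcal N(U_0)$. The functional $\|Z\|^2$ is convex and continuous, hence weakly lower semicontinuous. It follows that $\limsup\|U^{k_j}(t_j)\|\le\|U_0\|$, so the convergence is strong.

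Now \eqref{N} shows that $\int_0^{t_j}\mathcal D(U^{k_j})\to0$. With Lemma \ref{chi}, we conclude that
\[
\lim_{t\to0}\limsup_{k\to\infty}\sup_{s\le t}\bigl(\|U^k(s)-U_0\|+\|\chi^k(s)\|_{H^1}\bigr)=0 .
\]
Thus $U^k\to U$ in $C([0,T];L^2)$ and $\chi^k\to\chi$ in $C([0,T];H^1)$. The action $(\chi,U)\mapsto\chi\cdot U$ is continuous from $H^1\times L^2$ to $L^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{onto}
The weak solutions of \eqref{SW} are exactly the maps $\TT U$, where $U$ is a regular solution of \eqref{D}.
\end{lemma}

\begin{proof}
Let $U$ be regular. By Lemma \ref{chi}, $\TT U$ is continuous in $L^2$ and $\TT U(0)=U(0)$. The map
\begin{equation}\label{smooth}
(-\chi(1))\cdot\TT U(t)=\Big(\int_1^td^*\alpha\Big)\cdot U(t)
\end{equation}
is a smooth solution of \eqref{SW} for $t>0$. The fixed $H^1$ gauge transformation $\chi(1)$ preserves the equations in distributions. The required integrability follows from \eqref{N}, since $|P|$, $d\alpha$ and $|u|$ are gauge invariant.

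Conversely, let $W=(u,\alpha)$ be a weak solution and fix $s>0$. By \eqref{univ}, $u$ is bounded for $t\ge s$. On bounded subintervals of $[s,\infty)$ we therefore have $u\in L^2_tH^1_x$ and $J\in L^2_{t,x}$. Let $\tilde\alpha\in C_tL^2_x\cap L^2_tH^1_x$ solve
\[
\HH\tilde\alpha=-J-d^*\omega,\qquad\tilde\alpha(s)=\alpha(s),
\]
and put $\chi=\int_s^td^*\tilde\alpha$. Both $\alpha$ and $\tilde\alpha+d\chi$ solve $\partial_t\beta+d^*d\beta=-J-d^*\omega$, with the same value at time $s$. Expansion in eigenforms shows that they coincide. Hence $\chi\in C_tH^1_x$ and $\partial_t\chi\in L^2_{t,x}$.

After mollifying $\chi$ and passing to the limit, we may test the first equation of \eqref{SW} with $e^{-i\chi}$ times a smooth section. It follows that $\tilde U=(e^{i\chi}u,\tilde\alpha)\in L^2_tH^1_x$ solves \eqref{D} weakly. Inequality \eqref{Z} holds for $\tilde U$, so $\tilde U$ is locally bounded for $t>s$. Linear regularity theory then shows that it is smooth there.

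Thus $U^s=\tilde U(s+\cdot)$ is a regular solution with $\TT U^s=W(s+\cdot)$. Let $s\to0$ and apply Lemma \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i) and (ii)]
Approximate $U_0$ in $L^2$ by smooth data, and apply Lemmas \ref{apriori}, \ref{compact} and \ref{onto}. This proves (i). Part (ii) follows from \eqref{univ}, Lemma \ref{onto} and \eqref{smooth}.
\end{proof}

\section{Uniqueness}

Let $U_1,U_2$ be regular solutions. Write
\[
\xi=(\psi,a)=U_1-U_2,\qquad R=|u_1|+|u_2|,\qquad\delta(t)=\|\xi(t)\|^2 .
\]
The first estimate involves no norm of $\alpha_1$ or $\alpha_2$ separately.

\begin{lemma}\label{diff}
For $t>0$,
\[
\delta'\le C\delta+C\int_MR^2|\xi|^2 .
\]
If $a\equiv0$, then $\delta'\le2\Lambda\delta$.
\end{lemma}

\begin{proof}
We have
\[
\nabla_{\alpha_1}\psi=P_1-P_2-iau_2,\qquad\nabla_{\alpha_2}\psi=P_1-P_2-iau_1,
\]
and $\ip{iu_1}\psi=\ip{iu_2}\psi$. Subtract the equations $\partial_tU_j=-G(U_j)-\rho_{U_j}(d^*\alpha_j)$ and pair with $\xi$. The cubic term is monotone, so
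\begin{multline*}
\tfrac12\delta'+\|P_1-P_2\|^2+\|da\|^2+\|d^*a\|^2\\
\le\Lambda\delta-\int_M\ip{P_1+P_2}{ia\psi}+\int_M d^*a\,\ip{iu_2}\psi .
\end{multline*}
This gives the second assertion. For the first, integrate by parts:
\[
\int_M\ip{P_j}{ia\psi}=\int_M\ip{u_j}{i(d^*a)\psi-ia\cdot\nabla_{\alpha_j}\psi}.
\]
Since $|\nabla_{\alpha_j}\psi|\le|P_1-P_2|+R|a|$, Young's inequality completes the proof.
\end{proof}

Together with \eqref{univ}, this shows that $\delta$ grows at most like a power of $t$ for small $t$. Modulo gauge, we can make the power smaller than $2$.

\begin{lemma}\label{growth}
There is $T_0>0$ such that, for $0<s<t\le T_0$,
\[
\inf_{\chi\in C^\infty}\|U_1(t)-\chi\cdot U_2(t)\|^2\le40\,(t/s)^{39/20}\,\delta(s).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the linearized flow.}
Let $W=(u,\alpha)$ be a smooth solution of \eqref{SW} on $[s,T_0]$ that satisfies \eqref{univ}. Let $\xi^0$ solve the linearization of \eqref{SW} along $W$. Solve
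\[
\HH\chi+|u|^2\chi=-\rho_W^*\xi^0,\qquad\chi(s)=0 .
\]
In Steps 1 and 2 we write $\xi=(\psi,a)=\xi^0+\rho_W\chi$. Then $\partial_t\chi=-\rho_W^*\xi$, so gauge invariance gives $\partial_t\xi=-DG(W)\xi-\rho_W\rho_W^*\xi$. Using
$d\ip\psi{iu}=\ip{\nabla_\alpha\psi}{iu}-\ip P{i\psi}$, this becomes
\begin{equation}\label{lin}
\begin{aligned}
\partial_t\psi+\nabla_\alpha^*\nabla_\alpha\psi&=2ia\cdot P-\tfrac12|u|^2\psi-\ip\psi uu-\ip\psi{iu}iu-V\psi,\\
\HH a&=-2\ip P{i\psi}-|u|^2a .
\end{aligned}
\end{equation}
Let $\nabla\xi=(\nabla_\alpha\psi,\nabla a)$. It follows that
\begin{equation}\label{boch}
\HH|\xi|^2+2|\nabla\xi|^2\le(4|P|-|u|^2+C)|\xi|^2 .
\end{equation}

\emph{Step 2: a weight.}
Put $v=t|u|^2$ and $N=t|P|$. For $T_0$ small, $v\le1.02$. The equation for $u$ gives
\[
t\HH v=v(1-v)-2N^2+O(t),\qquad t|dv|^2\le4vN^2 .
\]
Let $h(v)=1-\frac98v+\frac16v^2$. On $[0,1.02]$ we have $\frac1{40}\le h\le1$ and
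\[
-2h'-4vh''=\tfrac94-2v\ge\tfrac94h,\qquad-(1-v)h'\le\tfrac98h .
\]
Indeed, these two inequalities reduce to $v\le\frac{17}{12}$ and $v\le\frac{37}{28}$. Therefore $\Theta=t^{39/20}h(v)$ satisfies
\[
\frac{t\HH\Theta}\Theta\ge\frac{39}{20}+\frac94N^2-\frac98v-O(t).
\]
Now $\frac94N^2\ge4N-\frac{16}9$ and $\frac{16}9+\frac v8<1.91<\frac{39}{20}$. After decreasing $T_0$, we obtain
\[
\HH\Theta\ge(4|P|-|u|^2+C)\Theta,
\]
with the constant $C$ of \eqref{boch}. Integration by parts gives
\[
\frac d{dt}\int\frac{|\xi|^2}\Theta
=\int\frac{\HH|\xi|^2+2|\nabla\xi|^2}\Theta-\frac{|\xi|^2\HH\Theta}{\Theta^2}
-\frac2\Theta\bigl|\nabla\xi-d\log\Theta\otimes\xi\bigr|^2\le0 .
\]
Hence $\|\xi(t)\|^2\le40(t/s)^{39/20}\|\xi(s)\|^2$.

\emph{Step 3: a path of solutions.}
For $\theta\in[0,1]$, let $W_\theta$ be the smooth solution of \eqref{SW}, obtained from \eqref{D}, with
\[
W_\theta(s)=(1-\theta)U_2(s)+\theta U_1(s).
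\]
It depends smoothly on $\theta$. By convexity and Lemma \ref{kato}, it satisfies \eqref{univ}. Apply Steps 1 and 2 to $\xi^0=\partial_\theta W_\theta$, obtaining $\chi_\theta$ and $\xi_\theta$. The path
\[
\theta\mapsto\Big(\int_0^\theta\chi_{\theta'}(t)\,d\theta'\Big)\cdot W_\theta(t)
\]
has $L^2$ speed $\|\xi_\theta(t)\|$. It joins a gauge transform of $U_2(t)$ to one of $U_1(t)$. Since gauge transformations are isometries of $L^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii) and (iv)]
By Lemma \ref{onto}, it suffices for (iii) to show that $U_1(0)=U_2(0)=(u_0,\alpha_0)$ implies $U_1=U_2$. By Lemma \ref{diff} and \eqref{univ}, we need only prove this for small $t$.

We have $\HH|a|\le|J_1|+|J_2|+C|a|$. Adding \eqref{key} for both solutions gives $\HH(R+|a|)\le C(R+|a|)$. Since $a(0)=0$ and $|\psi|\le R$, we obtain
\begin{equation}\label{dom}
R+|\xi|\le Cw,\qquad w=e^{-t\Delta}|u_0|\qquad(t\le1).
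\end{equation}

\emph{Case 1: $n=2$.} Heat kernel bounds give $\|\Delta w(s)\|_\infty\le Cs^{-1}\|dw(s/4)\|$. Thus
\[
\|w(t)\|_\infty\le C\|u_0\|+C\int_t^1\|dw(s/4)\|\,\frac{ds}s .
\]
Since $\int_0^\infty\|dw\|^2\le\frac12\|u_0\|^2$, Hardy's inequality shows that $\int_0^1\|w\|_\infty^2<\infty$. Lemma \ref{diff} and Gronwall's inequality give $\delta=0$.

\emph{Case 2: $n\ge3$ and $u_0\in L^n$.} By \eqref{univ} and \eqref{dom},
\[
\int_M R^2|\xi|^2\le C\|R\|_\infty\|w\|_{L^3}^3\le Ct^{-1/2}.
\]
Hence $\delta(t)\le Ct^{1/2}$. Approximating $|u_0|$ in $L^n$ by bounded functions shows that $t\|w\|_\infty^2\to0$ as $t\to0$. So $\delta'\le\delta/(4t)$ for small $t$, and $\delta(t)\le(t/s)^{1/4}\delta(s)\to0$ as $s\to0$.

\emph{Case 3: $u_0\in L^6$.} By \eqref{dom},
\[
\int_M R^2|\xi|^2\le\|R\|_{L^6}^2\|\xi\|_{L^6}\|\xi\|\le C\delta^{1/2}.
\]
Hence $\delta(s)\le Cs^2$. Letting $s\to0$ in Lemma \ref{growth}, we find that its infimum is zero for each $t\le T_0$. A minimizing sequence converges in $H^1$, after adding multiples of $2\pi$ and passing to a subsequence. The limit $\chi$ is smooth, because $d\chi=a(t)$. So $U_1(t)$ and $U_2(t)$ are gauge equivalent, and $J_1=J_2$. Then $\HH a=0$, so $a=0$. The second assertion of Lemma \ref{diff} gives $\delta=0$. This proves (iii).

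The continuity statement in (iv) follows from Lemmas \ref{compact} and \ref{onto}. By the same lemmas, the diameter in $C([0,T];L^2)$ of the set of weak solutions is an upper semicontinuous function of the initial value. Its zero set is therefore a $G_\delta$, and by (iii) it contains all bounded data. Intersect these sets over $T\in\mathbb N$.
\end{proof}

\section{Convergence}

Let $W=(u,\alpha)$ be a smooth solution of \eqref{SW} on $M\times[1,\infty)$ satisfying \eqref{univ}.

\begin{lemma}\label{unif}
For each $t_0\ge1$ there is a smooth time-independent gauge in which $W$ is bounded in $C^k(M\times[t_0+1,t_0+3])$ for every $k$. The bounds are independent of $t_0$. Moreover
\begin{equation}\label{interior}
\|\nabla_\alpha^k\partial_tW(t)\|_\infty\le C_k\int_{t-1}^t\|\partial_tW\|\,ds\qquad(t\ge3).
\end{equation}
\end{lemma}

\begin{proof}
By Hodge theory, we can choose a gauge in which $\alpha(t_0)$ is coclosed and its harmonic part lies in a fixed fundamental domain for $2\pi H^1(M;\mathbb Z)$. The energy bounds $\|d\alpha(t_0)\|$, and $u$ is bounded. So $\|W(t_0)\|\le C$ in this gauge.

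Let $U$ solve \eqref{D} with these data. By uniqueness, $W(t_0+\cdot)=\TT U$. Lemma \ref{apriori} bounds $U$, and hence the map \eqref{smooth}, on the time interval $[1,3]$. This proves the first statement.

The section $\partial_tW$ solves the linearized flow and is annihilated by $\rho_W^*$. It therefore solves the parabolic system \eqref{lin}. In the gauge just found, this system has uniformly bounded coefficients in every $C^k$. The interior estimates give \eqref{interior}, which is gauge invariant.
\end{proof}

We use the following form of \cite[Theorem 3]{Si}. Let $\mathcal F$ be a functional on sections of a vector bundle over a closed manifold. Suppose that its integrand is a polynomial in $(U,\nabla U)$ with smooth coefficients, and is uniformly convex in $\nabla U$. Then each smooth critical point $U_*$ has a $C^{2,1/2}$ neighbourhood on which
\begin{equation}\label{LS}
|\mathcal F(U)-\mathcal F(U_*)|^\gamma\le C\|\operatorname{grad}\mathcal F(U)\|
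\end{equation}
for some $\gamma\in[\frac12,1)$.

\begin{lemma}\label{loj}
For each smooth critical point $U_*$ of $\EE$, inequality \eqref{LS} holds for $\mathcal F=\EE$ on a $C^3$ neighbourhood of $U_*$.
\end{lemma}

\begin{proof}
By the Weitzenb\"ock formula, Simon's theorem applies to
\[
\mathcal F=\EE+\tfrac12\|d^*(\alpha-\alpha_*)\|^2 .
\]
On the slice $d^*(\alpha-\alpha_*)=0$, the functionals $\mathcal F$ and $\EE$ have the same value and the same gradient. Suppose $U$ is $C^3$-close to $U_*$. Solving $\Delta\chi=-d^*(\alpha-\alpha_*)$ with $\int\chi=0$ produces a point $\chi\cdot U$ of the slice that is $C^{2,1/2}$-close to $U_*$. Both $\EE$ and $\|G\|$ are gauge invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $W$ be the solution in the gauge of Theorem \ref{T1}(ii). For smooth data, $\TT U$ is already smooth up to $t=0$.

The energy decreases to a limit $\EE_\infty$, and $\int_1^\infty\|\partial_tW\|^2<\infty$. By \eqref{interior}, $G(W(t))\to0$. Take gauge transforms of $W(t)$ that are bounded in every $C^k$, as in Lemma \ref{unif}. Their limit points as $t\to\infty$ form a compact set of critical points of energy $\EE_\infty$. Cover this set by finitely many neighbourhoods from Lemma \ref{loj}. For $e=\EE(W)-\EE_\infty$ and some $\gamma\in(\frac12,1)$, we obtain
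\[
e^\gamma\le C\|\partial_tW\|\qquad\text{for all large }t.
\]

If $e$ vanishes at a finite time, $W$ is stationary from then on. Otherwise $e'=-\|\partial_tW\|^2$ gives $e'\le-ce^{2\gamma}$ and $-(e^{1-\gamma})'\ge c\|\partial_tW\|$. Hence
\[
\int_t^\infty\|\partial_tW\|\,ds\le Ce(t)^{1-\gamma}\le Ct^{-(1-\gamma)/(2\gamma-1)} .
\]
By \eqref{interior}, the same bound holds for $\int_t^\infty\|\nabla_\alpha^k\partial_tW\|_\infty$. On one-forms, $\nabla_\alpha$ is the Levi-Civita connection, so $\alpha$ converges in every $C^k$ at this rate. The norms defined by $\nabla_\alpha$ are then uniformly equivalent to the fixed ones, and $u$ converges at the same rate. The limit is critical because $G(W(t))\to0$.
\end{proof}

\section{Non-uniqueness}

It suffices to prove Theorem \ref{T3} for $n=3$, since solutions pull back to the higher-dimensional tori. We look for spinors that are multiples of a fixed parallel unit spinor. Thus $u$ is a complex function, $\nabla=d$, and $V=\omega=0$.

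If $r$ is a real solution of
\begin{equation}\label{real}
\HH r=-\tfrac12r^3,
\end{equation}
then $(r,0)$ solves both \eqref{SW} and \eqref{D}. Equation \eqref{real} is a contraction in $L^2$, so any instability must involve the connection. It is governed by the matrix
\[
\MM[r]=\begin{pmatrix}-r^2&2|dr|\\2|dr|&-\frac32r^2\end{pmatrix}.
\]
Inequalities between vectors are meant componentwise, and $\one=(1,1)$.

\begin{lemma}\label{kink}
There is an odd function $Q$ on $\mathbb R$ with
\[
Q''+\tfrac y2Q'+\tfrac12Q(1-Q^2)=0,\qquad|Q|\le1,\qquad0<Q'\le\tfrac54e^{-y^2/4}.
\]
There are $b>\frac1{10}$ and $\Psi:\mathbb R\to(0,\infty)^2$ with
\[
\Psi''+\tfrac y2\Psi'+\MM[Q]\Psi=b\Psi,\qquad|\Psi|+|\Psi'|\le Ce^{-y^2/9}.
\]
\end{lemma}

\begin{proof}
On $[0,\infty)$, the function $Q_0(y)=\operatorname{erf}(y/2)$ is a subsolution and $1$ is a supersolution. Solving on $[0,L]$ and letting $L\to\infty$ gives a solution with $Q(0)=0$ and $Q_0\le Q\le1$. We extend it as an odd function.

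For $y\ge0$ the function $e^{y^2/4}Q'$ is nonincreasing. If $Q'\le0$ at some point, then $Q\equiv1$ beyond that point, because $Q\le 1$ and $Q\to1$. This contradicts uniqueness for the ODE. Hence $0<Q'\le Q'(0)e^{-y^2/4}$. Multiplying the equation by $Q'$ and integrating gives
\[
Q'(0)^2=\frac14+\int_0^\infty yQ'^2\le\frac14+Q'(0),
\]
since $ye^{-y^2/4}\le1$ and $\int_0^\infty Q'=1$. So $Q'(0)<\frac54$.

The substitution $\Psi=e^{-y^2/8}\Phi$ turns the eigenvalue problem into that for
\[
\partial_y^2-\frac{y^2}{16}-\frac14+\MM[Q]\qquad\text{on }L^2(\mathbb R;\mathbb R^2).
\]
This operator is self-adjoint with compact resolvent. Let $b$ be its largest eigenvalue. The off-diagonal entries are positive, so the Rayleigh quotient has a nonnegative maximizer $\Phi$. Both components are positive by the strong maximum principle. Since $\Phi\in H^1\subset L^\infty$, the decay of $\Psi$ follows, and that of $\Psi'$ follows from the equation.

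To estimate $b$, use the test function $2^{-1/2}f\one$, where $f^2$ is the centred Gaussian density of variance $\frac23$. We have $\int f'^2=\frac38$, $\int y^2f^2=\frac23$ and $(f^2)'=-\frac32yf^2$. Therefore
\[
b\ge-\frac23+\int\Big(2Q'-\frac54Q^2\Big)f^2=-\frac23+\int\Big(3yQ-\frac54Q^2\Big)f^2 .
\]
For $y\ge0$ we have $Q+Q_0\le(\frac54+1)y\le\frac{12}5y$. The last integral therefore does not increase when $Q$ is replaced by $Q_0$.

A Gaussian integral gives $\int3yQ_0f^2=\int2Q_0'f^2=\sqrt{3/\pi}$. Next, $Q_0(y)$ is the mean of $\operatorname{sgn}(y+Y)$, where $Y$ is a centred Gaussian of variance $2$. So $\int Q_0^2f^2$ is the mean product of the signs of two Gaussians with correlation $\frac14$, which is $\frac2\pi\arcsin\frac14$. Thus
\[
b\ge\sqrt{\frac3\pi}-\frac23-\frac5{2\pi}\arcsin\frac14>0.977-0.667-0.202>\frac1{10}.\qedhere
\]
\end{proof}

Write $x=(x_1,x')$ with $x_1\in(-\pi,\pi)$ and $x'\in\mathbb T^2$. The kink
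\[
q(x_1,t)=t^{-1/2}Q(x_1/\sqrt t)
\]
solves \eqref{real} in this strip.

Let $K'\subset\mathbb T^2$ be the self-similar Cantor set on a unit segment that has two pieces and ratio $2^{-5/4}$. Its natural probability measure $m_0$ satisfies $m_0(B_\ell(x'))\asymp\ell^{4/5}$ for $x'\in K'$ and $\ell\le1$. Put $K=\{0\}\times K'$. The $\ell$-neighbourhood of $K$ has volume $O(\ell^{11/5})$. Choose $\eta>0$ with $p(1+\eta)<\frac{11}5$, and define
\[
r_0(x)=\operatorname{sgn}(x_1)\operatorname{dist}(x,K)^{-1-\eta}\in L^p .
\]
Our initial value is $(u_0,\alpha_0)=(r_0,0)$.

Let $r$ solve \eqref{real} with $r(0)=r_0$. It is obtained from Lemma \ref{compact}, using smooth odd approximations of $r_0$ that are nonnegative for $0<x_1<\pi$. So $r$ is odd in $x_1$ and nonnegative for $0<x_1<\pi$. By \eqref{univ} and scaled interior estimates,
\begin{equation}\label{rbounds}
|\nabla^kr|\le C_kt^{-(k+1)/2}\qquad(t\le1).
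\end{equation}
Choose $\epsilon>0$ so small that $(1-2\epsilon)(1+\eta)=1+2\nu_0$ with $\nu_0>0$. Set
\[
\Omega_t=\{x:\operatorname{dist}(x,K)\le t^{1/2-\epsilon}\}.
\]
We write $O(t^\infty)$ for a quantity that is $O(t^k)$ for every $k$, uniformly in $x$.

\begin{lemma}\label{back}
For small $t$, we have $|r^2-q^2|+|dr-dq|\le Ct^{\nu_0-1}$ on $\Omega_t$.
\end{lemma}

\begin{proof}
On $\{0<x_1<\pi\}$, the function $(r-q)^+$ is a subsolution of the heat equation. It vanishes on the boundary and tends to zero in $L^2$ as $t\to0$. Hence $r\le q$ there.

For the lower bound, fix $t$ and $x^0\in K$. Put $\ell=t^{1/2-\epsilon}$ and $\tau=(3\ell)^{2+2\eta}=Ct^{1+2\nu_0}$. On the half ball $B_{3\ell}(x^0)\cap\{x_1>0\}$ we have $r_0\ge\tau^{-1/2}\ge q(\cdot,\tau)$. The function
\[
\bigl(q(\cdot,\tau+t')-r(\cdot,t')\bigr)^+,\qquad 0<t'\le t,
\]
is a subsolution of the heat equation on this half ball. It is bounded by $\tau^{-1/2}$, and it vanishes initially and on the flat face. At $t'=t$ it is therefore at most $C\tau^{-1/2}e^{-c\ell^2/t}=O(t^\infty)$ on the half ball of radius $2\ell$.

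Since $|\partial_tq|\le Ct^{-3/2}$, and by oddness, we obtain $|r-q|\le Ct^{2\nu_0-1/2}$ on $B_{2\ell}(x^0)$. The second derivatives of $r$ and $q$ are $O(t^{-3/2})$. Interpolation gives the gradient estimate on $B_\ell(x^0)$.
\end{proof}

We now localize the unstable mode along $K$. Let $m=e^{-t\Delta}m_0$ on $\mathbb T^2$. Gaussian bounds give, for $t\le1$,
\[
m+\sqrt t\,|dm|\le Ct^{-3/5},\qquad m\ge ct^{-3/5}\ \text{ on }K' .
\]
Let $\zeta(x_1)$ be a cutoff with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$. Define
\[
B=(B_1,B_2)=\zeta(x_1)\,t^b\,\Psi(x_1/\sqrt t)\,m(x',t),\qquad\sigma=b-\tfrac1{10}>0 .
\]
Then $B=O(t^\infty)$ outside $\Omega_t$, and
\begin{equation}\label{B}
\HH B=\MM[q]B+O(t^\infty),\qquad|B|+\sqrt t\,|dB|\le Ct^{\sigma-1/2}.
\end{equation}
Thus $B$ is small compared with the scale-invariant size $t^{-1/2}$. This is where $b>\frac1{10}$ is needed. Fix $0<\nu<\min\{\nu_0,\sigma\}$.

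Write $U=(r+\psi,a)$ and $\xi=(\psi,a)$. Consider the system
\[
\partial_tU=-G(U)+\rho_U(r\operatorname{Im}\psi-d^*a).
\]
Its smooth solutions are gauge equivalent to solutions of \eqref{SW}, and hence of \eqref{D}, with the same data. Expanding it gives the semilinear parabolic system
\begin{equation}\label{pert}
\begin{aligned}
\HH a&=-r^2a+2\operatorname{Im}\psi\,dr+\mathcal R_1,\\
\HH\psi&=2ia\cdot dr-\tfrac32r^2\psi+\mathcal R_2,
\end{aligned}
\end{equation}
where $|\mathcal R_1|+|\mathcal R_2|\le C|\xi|\bigl(|d\psi|+|r||\xi|+|\xi|^2\bigr)$.

\begin{lemma}\label{barrier}
There are $T,C>0$ with the following property. For $\kappa\in[0,1]$ and $0<s<T$, the solution of \eqref{pert} with
\[
a(s)=\kappa B_1(s)\,dx_1,\qquad\psi(s)=i\kappa B_2(s)
\]
exists on $[s,T]$ and satisfies
\[
|\psi-i\kappa B_2|\le Ct^{\sigma+\nu/2-1/2}.
\]
\end{lemma}

\begin{proof}
All constants below are independent of $s$, $\kappa$ and $T\le1$. Consider the maximal subinterval of $[s,T]$, starting at $s$, on which
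\begin{equation}\label{boot}
|\xi|+\sqrt t\,|\nabla\xi|\le t^{\nu-1/2}.
\end{equation}
By \eqref{B}, this holds strictly at $t=s$ when $T$ is small. On this interval $|\mathcal R_j|\le Ct^{\nu-1}|\xi|$. Put
\[
X=\bigl(|a-\kappa B_1dx_1|,\ |\psi-i\kappa B_2|\bigr).
\]
We have $dq=|dq|\,dx_1$. By \eqref{B} and Lemma \ref{back}, the pair $(a,\psi)=(B_1dx_1,iB_2)$ solves the linear part of \eqref{pert} with an error at most $Ct^{\nu-1}|B|+O(t^\infty)$. Kato's inequality therefore gives
\begin{equation}\label{coop}
\HH X\le\MM[r]X+\bigl(C_1t^{\nu-1}(X_1+X_2+|B|)+O(t^\infty)\bigr)\one .
\end{equation}
The off-diagonal coefficients are nonnegative, so the comparison principle applies to this system.

We construct a supersolution. Let $z=\operatorname{sech}y$. Outside a compact interval,
\[
(z''+\tfrac y2z')\one+z\,\MM[Q]\one\le0 .
\]
On that interval both components of $\Psi$ are bounded below by a positive constant. Hence, for small $\lambda>0$, the function $\bar\Psi=\Psi+\lambda z\one$ satisfies
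\[
\bar\Psi''+\tfrac y2\bar\Psi'+\MM[Q]\bar\Psi\le(b+\tfrac\nu4)\bar\Psi,\qquad\lambda z\one\le\bar\Psi\le Cz\one .
\]
Set $\bar B=\zeta\,t^{b+\nu/2}\bar\Psi(x_1/\sqrt t)\,m$. Its two components are comparable, it is $O(t^\infty)$ outside $\Omega_t$, and $|B|\one\le Ct^{-\nu/2}\bar B$. Moreover
\[
\HH\bar B\ge\MM[q]\bar B+\frac\nu{4t}\bar B-O(t^\infty)\one .
\]
Let $Y=\bar B+t^L\one$. We use Lemma \ref{back} on $\Omega_t$, and the bound $|\MM[r]|+|\MM[q]|\le C/t$ everywhere. This gives
\begin{multline*}
\HH Y-\MM[r]Y-C_1t^{\nu-1}(Y_1+Y_2+|B|)\one\\
\ge\Big(\frac\nu4-C_2t^{\nu/2}\Big)\frac{\bar B}t+\bigl((L-C_2)t^{L-1}-O(t^\infty)\bigr)\one ,
\end{multline*}
where $C_2$ does not depend on $L$. Fix $L>C_2+1+\sigma+\nu$, and then take $T$ small. The right side then dominates the $O(t^\infty)$ term in \eqref{coop}. Since $X(s)=0$, we conclude that
\[
X\le Y\le Ct^{\sigma+\nu/2-1/2}\one .
\]

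In particular $|\xi|\le Ct^{\sigma-1/2}$. By \eqref{pert} and \eqref{rbounds}, $|\HH\xi|\le Ct^{\sigma-3/2}$. Apply Duhamel's formula on $[\max\{s,t/2\},t]$, using \eqref{B} if the left endpoint is $s$. It gives $|\nabla\xi|\le Ct^{\sigma-1}$. Since $\sigma>\nu$, inequality \eqref{boot} holds with an extra factor $\frac12$ when $T$ is small. So the interval is all of $[s,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\kappa\in[0,1]$. We have
\[
\|B(s)\|^2\le\|B(s)\|_\infty\|B(s)\|_{L^1}\le Cs^{\sigma-1/2}s^{b+1/2}\to0 .
\]
So the data $U(s)$ of Lemma \ref{barrier} converge to $(r_0,0)$ in $L^2$ as $s\to0$. Start \eqref{D} at time zero from these data. By Lemma \ref{compact}, a subsequence converges to a regular solution $U^\kappa$ with initial value $(r_0,0)$. By Lemma \ref{onto}, $\TT U^\kappa$ is a weak solution with the same initial value.

Let $x^0\in K$. Then $r(x^0,t)=0$ and $B_2(x^0,t)\ge ct^{\sigma-1/2}$. The function $|u|$ is gauge invariant, so the estimate of Lemma \ref{barrier} passes to the limit and gives
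\[
\lim_{t\to0}\frac{|u^\kappa(x^0,t)|}{B_2(x^0,t)}=\kappa .
\]
Different values of $\kappa$ thus give different functions $|u^\kappa|$, each continuous for $t>0$. The corresponding solutions are not gauge equivalent.
\end{proof}

\section{Perturbed functional}

Let $n=4$, and let $\mu$ be a smooth imaginary self-dual two-form. The perturbed flow of \cite[Section 6]{HS} adds $-\frac12\mu\cdot\varphi$ and $d^*\mu$ to the right sides of \eqref{flow}. Clifford multiplication by $\mu$ is Hermitian. The perturbed flow is therefore \eqref{SW} with
\[
V=\frac S4+\frac12\mu\cdot{},\qquad\omega=\frac{F_{A_*}-\mu}{2i}.
\]
Sections 2--5 allow these choices. Hence Theorems \ref{T1} and \ref{T2} hold for the perturbed flow, with $4\Lambda$ in place of $\max S_-$. Taking $u$ to be a section of a Hermitian line bundle and $V=-\frac12$ gives the same conclusions for the self-dual abelian Higgs flow on a closed manifold of any dimension $n\ge2$.

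\end{document}
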